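\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vv}{\mathfrak v_0}
\newcommand{\uu}{\mathfrak u_h}
\newcommand{\K}{\mathcal K}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Magnetic tunneling between radial wells:\\ optimal separation and eigenvalue crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the eigenvalue splitting for two radial wells of radius $a$, with centers at distance $L>2a$, in a constant magnetic field. The tunneling formula of Helffer--Kachmar and Morin is known for $L>(2+\sqrt3)a$, and it has been asked whether it holds for all $L>2a$. We prove it for $L\geq2\sqrt2\,a$ and show that the constant $2\sqrt2$ is optimal. For every non-positive well the formula is false when $L$ is close to $2a$. If the depth of the well is at least $a^2/7$, we find the true exponential rate for all $L>2a$. For some shallow radial wells there is no rate, because the two lowest eigenvalues cross infinitely often.
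\end{abstract}

\section{Introduction}

\subsection{The Hamiltonian}

Let $\vv(x)=v_0(|x|)$ be a real radial function in $C_c^\infty(\R^2)$ such that
\begin{equation}\label{eq:v0}
v_0\text{ attains its minimum only at }0,\qquad \mu:=-v_0(0)>0,\qquad v_0''(0)>0 .
\end{equation}
Put $a=\max\{|x|:x\in\operatorname{supp}\vv\}$. For $L>2a$, let
\[
\mathcal L_h=(hD-\mathbf A)^2+\vv(x_1,x_2)+\vv(x_1-L,x_2),\qquad D=-i\nabla,\quad \mathbf A=\tfrac12(-x_2,x_1).
\]
We are interested in the difference of its two lowest eigenvalues, $e_1(h)\leq e_2(h)$, as $h\to0$.

\subsection{The tunneling formula}

Set
\[
d(r)=\int_0^r\sqrt{\tfrac{\rho^2}4+v_0(\rho)+\mu}\,d\rho,\qquad d_0(r)=\int_0^r\sqrt{\tfrac{\rho^2}4+\mu}\,d\rho,\qquad S=2d(L)-d_0(L).
\]
For $\vv\leq0$ and $L>4(a+\sqrt\mu)$, Fefferman, Shapiro and Weinstein \cite{FSW} showed that the splitting is equivalent to twice the modulus of a hopping coefficient. Assuming also $v_0<0$ on $[0,a)$, Helffer and Kachmar \cite{HK} then proved
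\begin{equation}\label{eq:HK}
\lim_{h\to0}h\ln\big(e_2(h)-e_1(h)\big)=-S .
\end{equation}
Helffer, Kachmar and Sundqvist extended \eqref{eq:HK} to $L>4a$ and asked whether it holds for all $L>2a$ \cite[Remark~1.3]{HKS}. The best result known to us is due to Morin \cite{M}, from whom we take the above expression of $S$. For $\vv\leq0$ and $L>(2+\sqrt3)a$, he obtained
\begin{equation}\label{eq:Morin}
e_2(h)-e_1(h)\underset{h\to0}{\sim}C(\vv,L)\,h^{1/2}e^{-S/h},\qquad C(\vv,L)>0 .
\end{equation}
His argument needs $S<2d(L-a)$, which fails for every well when $L$ is close to $2a$.

For non-radial wells the splitting can vanish. This was shown in \cite{FSW2} with an $h$-dependent potential, and in \cite{B} with a fixed potential along a sequence $h_j\to0$.

\subsection{Main results}

The hopping coefficient describes a single passage from one well to the other. We find that it competes with waves which cross the gap $2k+1$ times and are reflected at the edges of the supports.

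The dilation $x\mapsto x/a$ replaces $(h,L,\mu,a)$ by $(h/a^2,L/a,\mu/a^2,1)$ and divides exponential rates by $a^2$. It is therefore enough to define our rates for $a=1$. For $p,q\in\R$, let
\begin{align}
Q(r;p,q)&=\frac{r^2}4+\frac{(p-q)^2}{r^2}-p-q+\mu,\notag\\
\eta(p)&=\max_{y>1}\Big(p\ln y-\frac y2+\frac14+\frac\mu2\ln\Big(1-\frac1y\Big)\Big),\label{eq:eta}\\
c(p,q)&=\eta(p)+\eta(q)+\lim_{R\to\infty}\Big(d_0(R)-(p+q)\ln R-\int_L^R\sqrt{Q(r;p,q)_+}\,dr\Big).\label{eq:c}
\end{align}
One should think of $c(p,q)$ as the cost of one passage between the angular momenta $p$ and $q$. A \emph{chain} with $N$ links is a real sequence $(p_0,\dots,p_N)$ with $p_0=p_N=0$, and its cost is $\sum_{j<N} c(p_j,p_{j+1})$. We put
\[
S_k=2d(1)+\inf\{\text{cost of a chain with $2k+1$ links}\},\qquad S_*=\min_{k\geq0}S_k .
\]
We shall see in Section~\ref{sec:var} that $S_0=S$, and that the equation $S_1=S_0$ has a unique solution $L=L_c$. It depends only on $a$ and $\mu$, and
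\[
2a<L_c<2\sqrt2\,a,\qquad S_*<S\iff L<L_c,\qquad \lim_{L\to2a}S_*=2d(a).
\]

\begin{theorem}[Validity of the tunneling formula]\label{thm:1}
Assume \eqref{eq:v0}, with no condition on the sign of $\vv$. Then \eqref{eq:Morin} holds for all $L>L_c$, and in particular for all $L\geq2\sqrt2\,a$. Moreover, $\limsup_{h\to0}h\ln(e_2(h)-e_1(h))\leq-S_*$ for every $L>2a$.
\end{theorem}

\begin{theorem}[The true exponential rate]\label{thm:2}
Assume \eqref{eq:v0} and $\vv\leq0$. If $\mu\geq a^2/7$, then for every $L>2a$,
\begin{equation}\label{eq:true}
\lim_{h\to0}h\ln\big(e_2(h)-e_1(h)\big)=-S_* ,
\end{equation}
so that \eqref{eq:HK} holds if and only if $L\geq L_c$. For arbitrary $\mu>0$, \eqref{eq:true} holds and \eqref{eq:HK} fails whenever $L-2a>0$ is small enough.
\end{theorem}

The question of \cite{HKS} thus has a negative answer for every well considered there. Our last theorem concerns small $\mu$, which by scaling amounts to a fixed well in a large magnetic field.

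\begin{theorem}[Optimality of $2\sqrt2$ and eigenvalue crossings]\label{thm:3}
Let $\mathsf v\leq0$ satisfy \eqref{eq:v0} with depth $1$ and radius $1$, and suppose that $\mathsf v(r)=-e^{-1/(1-r)}$ for $r<1$ close to $1$. Take $v_0=\mu\mathsf v$ and set $L_0=3\sqrt3/2$.
\begin{enumerate}
\item Let $L_0<L<2\sqrt2$, and define $u\in(\sqrt2,\sqrt3)$ by $L=u^3/(u^2-1)$. Then
\[
\lim_{\mu\to0}\,\limsup_{h\to0}\Big|h\ln\big(e_2(h)-e_1(h)\big)+S-\frac{u^2-2}{2(u^2-1)^2}\Big|=0 .
\]
In particular, \eqref{eq:HK} fails for small $\mu$.
\item There is $L_1\in(2,L_0)$ with the following property. If $L_1<L<L_0$ and $\mu$ is small enough, depending on $L$, then $e_1(h_j)=e_2(h_j)$ along a sequence $h_j\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}[What is left open]
For $\mu<a^2/7$ there remain intermediate values of $L\in(2a,L_c]$ for which we only prove the upper bound of Theorem~\ref{thm:1}. By Theorem~\ref{thm:3}, \eqref{eq:true} cannot hold in all these cases. We do not compute the prefactor when $L\leq L_c$.
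\end{remark}

Section~\ref{sec:red} writes the splitting as a series, with a relative error instead of an additive one. This combines the parity decomposition, used in this context in \cite{FSW2,B}, with the multiple scattering method of Korringa, Kohn and Rostoker \cite{Ko,KR}. As in \cite{FSW}, we rely on an integral representation of the decaying radial solution. The coefficients of the series are estimated in Section~\ref{sec:coef}. Section~\ref{sec:var} studies the constants $S_k$, and Section~\ref{sec:asy} proves Theorems~\ref{thm:1} and~\ref{thm:2}. Theorem~\ref{thm:3} is proved in Section~\ref{sec:shallow}. As in \cite{HS,B}, the crossings come from two complex conjugate contributions. Here these belong to the term with three passages, and the hopping coefficient itself does not vanish.

\section{Reduction to a multiple scattering series}\label{sec:red}

From now on $a=1$, $\lambda=1/(2h)$, and $\R^2$ is identified with $\C$. The letters $C,\delta$ denote positive constants independent of $h$.

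\subsection{The single well and the Landau resolvent}

Let $H_0=(hD-\mathbf A)^2$ and $\mathcal L_h^{\rm sw}=H_0+\vv$. We use the following facts from \cite[Theorem~1.1 and Proposition~2.1]{HK}, valid under \eqref{eq:v0}. The lowest eigenvalue of $\mathcal L_h^{\rm sw}$ is
\[
e^{\rm sw}=-\mu+h\sqrt{1+2v_0''(0)}+o(h).
\]
It is simple, and its distance to the rest of the spectrum is at least $2c_0h$ for some $c_0>0$. The normalized ground state $\uu$ is real and radial, and $\uu(L)\sim Ch^{-1/2}e^{-d(L)/h}$.

For $\Re E<0$ put $\alpha=\frac12-\lambda E$ and
\[
U_m(X)=\frac1{4\pi h^2}\int_0^\infty e^{-\lambda Xt}\,t^{\alpha-1}(1+t)^{m-\alpha}dt,\qquad g(r)=e^{-\lambda r^2/2}U_0(r^2).
\]
By Mehler's formula, $R_0=(H_0-E)^{-1}$ has the kernel $e^{i\lambda\Im(x\bar y)}g(|x-y|)$, and $h^2\Delta g=(r^2/4-E)g$ for $r>0$. For real $E=e^{\rm sw}+o(h)$, Laplace's method gives
\begin{equation}\label{eq:g}
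g(r)\sim C(r)h^{-3/2}e^{-d_0(r)/h},\qquad h\ln U_0(r^2)\to-\hat d(r),\qquad \hat d(r):=d_0(r)-\frac{r^2}4 .
\end{equation}
The function $\hat d$ is strictly increasing and concave, and $0\leq\hat d(r)\leq\sqrt\mu\,r$.

For $\alpha\geq1$ and $\Re t\geq0$ we have $|t^{\alpha-1}(1+t)^{-\alpha}|\leq1$. Integrating along $\arg t=-\frac12\arg X$, we see that $U_0$ extends holomorphically to $\C\setminus(-\infty,0]$, where it is locally uniformly $\mathcal O(h^{-1})$.

\subsection{Even and odd states}

The magnetic half-turn $(Jf)(x)=e^{i\lambda L\Im x}f(L-x)$ is a unitary involution which commutes with $H_0$, and $\mathcal L_h=H_0+\vv+J\vv J$. Let $E_\pm$ be the bottom of the spectrum of $\mathcal L_h$ on $\ker(J\mp1)$. After the dilation $x=\sqrt h\,y$ the potential is norm continuous in $h$, so $E_\pm$ are continuous in $h$.

The IMS formula, with a fixed partition of unity separating the two supports, shows that $\mathcal L_h$ has at most two eigenvalues below $e^{\rm sw}+c_0h$. The quasimodes $\uu\pm J\uu$ provide one of each parity. Hence
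\[
\{e_1,e_2\}=\{E_+,E_-\},\qquad E_\pm=e^{\rm sw}+\mathcal O(e^{-\delta/h}).
\]

Let $\mathbb D$ be the unit disc, and let $\K$ be the compression of $JR_0$ to $L^2(\mathbb D)$. Its kernel is
\begin{equation}\label{eq:K}
\K(x,y)=e^{\lambda(Lx+L\bar y-x\bar y-(L^2+|x|^2+|y|^2)/2)}\,U_0(|L-x-y|^2).
\end{equation}
Let $R^\perp$ be equal to $(\mathcal L_h^{\rm sw}-E)^{-1}$ on $\uu^\perp$ and to zero on $\uu$. Put
\[
T=-\vv+\vv R^\perp\vv,\qquad\chi=-\vv\uu,\qquad W_k=\langle\chi,\K(T\K)^{2k}\chi\rangle .
\]
In the disc $|E-e^{\rm sw}|\leq c_0h$ the operators $T$ and $\K$ are holomorphic in $E$, with $\|T\|=\mathcal O(h^{-1})$ and $\|\K\|=\mathcal O(e^{-\delta/h})$. At $E=e^{\rm sw}$, the number $-W_0$ is the hopping coefficient of \cite{FSW}.

\begin{proposition}\label{prop:series}
With $W_k$ evaluated at $E=E_+$, we have
\[
E_--E_+=(2+o(1))\sum_{k\geq0}W_k .
\]
\end{proposition}

\begin{proof}
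Let $\epsilon=\pm1$, let $E=E_\epsilon$, and let $\psi=\epsilon J\psi$ be the corresponding eigenfunction. Set $f=-\vv\psi$ and $\phi=R_0f$. Then $\psi=\phi+\epsilon J\phi$, so that
\[
f=-\vv\phi-\epsilon\vv\K f,\qquad(\mathcal L_h^{\rm sw}-E)\phi=-\epsilon\vv\K f .
\]
The second equation gives $\phi=t\uu-\epsilon R^\perp\vv\K f$, where $(e^{\rm sw}-E)t=\epsilon\langle\chi,\K f\rangle$. The first then becomes $f=t\chi+\epsilon T\K f$. Since $f\neq0$ and $\|T\K\|<1$, we have $t\neq0$, and therefore
\begin{equation}\label{eq:F}
e^{\rm sw}-E_\epsilon=F_\epsilon(E_\epsilon),\qquad F_\epsilon(E):=\sum_{j\geq0}\epsilon^{j+1}\langle\chi,\K(T\K)^j\chi\rangle .
\end{equation}
Thus $E_--E_+=(F_+-F_-)(E_+)+F_-(E_+)-F_-(E_-)$. Here $F_+-F_-=2\sum W_k$, and $F_-'=o(1)$ between $E_+$ and $E_-$ by Cauchy's inequality.
\end{proof}

Unless stated otherwise, $E=E_+$ in the rest of the paper.

\subsection{Decomposition in Fourier modes}

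For $m\in\Z$, let $f_m=\iota_m(r)e^{im\theta}$ solve $(H_0-E)f_m=0$ in $\mathbb D$ with $\iota_m(1)=1$. Whenever $\Re E<0$, the function $|f_m|^2$ is subharmonic, so $|f_m|\leq1$. The kernel \eqref{eq:K} solves the same equation in $x$, and the conjugate equation in $y$. Hence
\[
\K(x,y)=\sum_{m,n}\Gamma_{mn}f_m(x)\overline{f_n(y)} .
\]
Taking $x=\zeta$ and $\bar y=\omega$ on the unit circle, we see that the real symmetric matrix $\Gamma=(\Gamma_{mn})$ has the generating function
\begin{equation}\label{eq:gen}
\sum_{m,n}\Gamma_{mn}\zeta^m\omega^n=e^{\lambda(L\zeta+L\omega-\zeta\omega-L^2/2-1)}\,U_0\big((L-\zeta-\omega^{-1})(L-\omega-\zeta^{-1})\big).
\end{equation}
This identity extends to the domain $|\zeta|+|\omega|^{-1}<L$, $|\omega|+|\zeta|^{-1}<L$, where the right side is holomorphic. Parseval's identity and Cauchy's inequality yield
\begin{equation}\label{eq:rough}
\|\Gamma\|_{\ell^2\to\ell^2}\leq g(L-2)=\sum_{m,n}\Gamma_{mn},\qquad|\Gamma_{mn}|\leq e^{C/h-\delta(|m|+|n|)} .
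\end{equation}

Define positive numbers $N_m$ by
\begin{equation}\label{eq:N}
\sum_{m\in\Z}N_m\zeta^m=e^{\lambda(\zeta-1/2)}(1-1/\zeta)^{-\alpha}\qquad(|\zeta|>1).
\end{equation}
For $m\geq0$ we have $N_m=e^{-\lambda/2}\frac{\lambda^m}{m!}M(\alpha,m+1,\lambda)$, where $M$ is Kummer's function. Also, $\iota_m$ is a multiple of $r^me^{-\lambda r^2/2}M(\alpha,m+1,\lambda r^2)$. So $\iota_0(0)=1/N_0$, and taking $y=0$ in \eqref{eq:K} gives, for $1/L<|\zeta|<L$,
\begin{equation}\label{eq:gen0}
\sum_m\Gamma_{m0}\zeta^m=N_0\,e^{\lambda(L\zeta-(L^2+1)/2)}U_0\big((L-\zeta)(L-\zeta^{-1})\big).
\end{equation}
Taking also $x=0$ gives $\Gamma_{00}=N_0^2g(L)$.

The operator $T$ commutes with rotations and $\chi$ is radial. With $\tau_m=\langle f_m,Tf_m\rangle=\mathcal O(h^{-1})$ and $\kappa=\int\chi f_0\,dx=\mathcal O(1)$, we therefore have
\begin{equation}\label{eq:Wk}
W_k=\kappa^2\sum_{m_1,\dots,m_{2k}}\Gamma_{0m_1}\tau_{m_1}\Gamma_{m_1m_2}\cdots\tau_{m_{2k}}\Gamma_{m_{2k}0}.
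\end{equation}

\begin{lemma}\label{lem:W0}
We have $W_0=\kappa^2N_0^2g(L)\sim Ch^{1/2}e^{-S/h}$. If $\vv\leq0$, then $\tau_m>0$, and $h\ln\tau_m\to0$ uniformly for bounded $hm$.
\end{lemma}

\begin{proof}
At $E=e^{\rm sw}$ we have $\uu=R_0\chi$, so $\uu(L)=(\K\chi)(0)=\kappa N_0g(L)$. Thus $W_0=\uu(L)^2/g(L)$ at this energy, and \eqref{eq:g} gives the stated equivalent.

Passing from $e^{\rm sw}$ to $E_+$ multiplies $g(L)$ by $1+o(1)$. The same holds for $N_0=e^{-\lambda/2}\sum_j(\alpha)_j\lambda^j/j!^2$, because only the terms with $j=\mathcal O(1/h)$ matter. Finally, $\kappa$ is holomorphic and bounded in $\{\Re E<0\}$, and each term of \eqref{eq:F} has an expansion like \eqref{eq:Wk}. Therefore
\[
|\kappa(E_+)-\kappa(e^{\rm sw})|\leq C|E_+-e^{\rm sw}|\leq Ce^{-\delta/h}\kappa(E_+)^2=o(|\kappa(E_+)|).
\]

Suppose now $\vv\leq0$. Since $R^\perp\geq0$, we have $\tau_m\geq\int|\vv|\,\iota_m^2\,dx$. The function $\iota_m$ is positive on $(0,1]$, and $y=2hr\iota_m'/\iota_m$ solves
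\begin{equation}\label{eq:ric}
2hry'=(2hm-r^2)^2-4r^2E-y^2,\qquad y(0)=2h|m| .
\end{equation}
Hence $y\leq C$ and $\iota_m(r)\geq r^{C/h}$. As $1\in\operatorname{supp}v_0$, this gives $\tau_m\geq e^{-o(1)/h}$.
\end{proof}

\section{Asymptotics of the coefficients}\label{sec:coef}

We view $\Gamma_{mn}$ as a function of $L$, keeping $h$ and $E$ fixed.

\begin{lemma}\label{lem:ode}
We have
\[
h^2\big(\partial_L^2+L^{-1}\partial_L\big)\Gamma_{mn}=\big(Q(L;hm,hn)-\mu-E\big)\Gamma_{mn},
\]
and $\Gamma_{mn}\sim N_mN_nL^{m+n}g(L)$ as $L\to\infty$.
\end{lemma}

\begin{proof}
For $x=e^{i\theta}$, $y=e^{i\theta'}$ and $|z|>2$, put
\[
\K_z=e^{i\phi/h}g(|w|),\qquad w=z-x-y,\qquad\phi=\tfrac12(z\wedge x+y\wedge z+x\wedge y),
\]
where $x\wedge y=\Im(\bar xy)$. Then $\K_L=\K(x,y)$, and $\K_z$ is invariant under a simultaneous rotation of $x,y,z$. Hence
\[
\K_z=\sum_{m,n}\Gamma_{mn}(|z|)\,e^{im\theta-in\theta'-i(m-n)\arg z}.
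\]
Direct differentiation gives
\begin{align*}
e^{-i\phi/h}(-h^2\Delta_z)\K_z&=-h^2\Delta g-ih\frac{(y-x)\wedge w}{|w|}g'+\tfrac14|x-y|^2g,\\
e^{-i\phi/h}(hD_\theta-hD_{\theta'})\K_z&=-ih\frac{(y-x)\wedge w}{|w|}g'+\big(\tfrac12z\cdot(x+y)-x\cdot y\big)g .
\end{align*}
Since $h^2\Delta g=(|w|^2/4-E)g$, we obtain
\[
\big(-h^2\Delta_z+|z|^2/4-hD_\theta+hD_{\theta'}-E\big)\K_z=0,
\]
which is the differential equation.

Next, evaluate \eqref{eq:gen} at $(\zeta/L,\omega/L)$ with $|\zeta|=|\omega|=2$, and divide by $g(L)$. By Watson's lemma, $U_0(X)$ is equivalent to a constant times $X^{-\alpha}$ at infinity. So the quotient converges uniformly, as $L\to\infty$, to
\[
e^{\lambda(\zeta+\omega-1)}(1-1/\zeta)^{-\alpha}(1-1/\omega)^{-\alpha}.
\]
It remains to compare the Laurent coefficients with \eqref{eq:N}.
\end{proof}

The equation of Lemma~\ref{lem:ode} has no turning point in $[L,\infty)$ when $(hm,hn)$ stays in a compact subset of the open set
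\[
\mathcal G=\{(p,q)\in\R^2:\ Q(r;p,q)>0\text{ for all }r\geq L\}.
\]

\begin{proposition}\label{prop:Gamma}
Uniformly for bounded $(p,q)=(hm,hn)$,
\[
|\Gamma_{mn}|\leq e^{-(c(p,q)+o(1))/h}.
\]
Uniformly on compact subsets of $\mathcal G$, we have $\Gamma_{mn}=e^{-(c(p,q)+o(1))/h}>0$.
\end{proposition}

\begin{proof}
The maximum in \eqref{eq:eta} is attained at
\begin{equation}\label{eq:Y}
Y=Y(p)=p+\tfrac12+\sqrt{(p-\tfrac12)^2+\mu},\qquad\text{a root of }\ Y^2-(1+2p)Y+2p-\mu=0 .
\end{equation}
Taking $\zeta=Y$ in \eqref{eq:N} gives $h\ln N_m\leq-\eta(p)+o(1)$. For the reverse inequality, write
\[
N_m=e^{-\lambda/2}\sum_{j\geq\max(0,-m)}\frac{\lambda^{m+j}(\alpha)_j}{(m+j)!\,j!},
\]
keep the term $j=\lfloor\lambda\mu/(Y-1)\rfloor$, for which $m+j=\lambda Y+\mathcal O(1)$, and use Stirling's formula.

Suppose $(p,q)\in\mathcal G$. Both $\Gamma_{mn}$ and $g$ are recessive at infinity, and their equations have error-control functions of uniformly bounded variation on $[L,\infty)$. The Liouville--Green theorem \cite[Ch.~6]{O} and Lemma~\ref{lem:ode} give
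\[
\frac{\Gamma_{mn}}{N_mN_nL^{m+n}g(L)}=(1+\mathcal O(h))\Big(\frac{Q_0(L)}{Q(L)}\Big)^{1/4}\exp\Big(\frac1h\int_L^\infty\Big(\sqrt Q-\sqrt{Q_0}+\frac{p+q}r\Big)dr\Big).
\]
Here $Q_0=Q(\cdot\,;0,0)$, the parameter $\mu$ is replaced by $-E$, and the integrand is $\mathcal O(r^{-3})$. This proves the second assertion.

For general bounded $(p,q)$, the same theorem describes $F(r)=\sqrt r\,\Gamma_{mn}(r)$ and its derivative at a large fixed point $R$. On $[L,R]$ we have $h^2F''=\tilde QF$ with $\tilde Q=Q+\mathcal O(h)$ in $C^1$. For $\varepsilon>0$, the energy $\mathcal E=h^2F'^2+(|\tilde Q|+\varepsilon)F^2$ satisfies
\[
h|\mathcal E'|\leq\Big(2\sqrt{\tilde Q_+}+\sqrt\varepsilon+C_\varepsilon h\Big)\mathcal E .
\]
We integrate from $R$ down to $L$, let $h\to0$, and then let $\varepsilon\to0$.
\end{proof}

\section{The tunneling rates}\label{sec:var}

The function $c$ is symmetric in $(p,q)$ and continuous in $(L,p,q)\in[2,\infty)\times\R^2$. From \eqref{eq:Y} one computes $\eta(0)=-d_0(1)$. Hence $c(0,0)=d_0(L)-2d_0(1)$, and $S_0=S$.

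\subsection{Optimal chains}

Put $p_*=(L-1)/2$ and
\[
\gamma(r)=\frac r2+\frac{p-q}r,\qquad X(r;p,q)=\gamma(r)+\sqrt{Q(r;p,q)},\qquad X(p,q)=X(L;p,q),
\]
where the square root is imaginary if $Q<0$. Note that $Q=\gamma^2-(2p-\mu)$.

\begin{lemma}\label{lem:dc}
For $L\geq2$ we have $\partial_pc(p,q)=\ln Y(p)-\ln|X(p,q)|\in(-\infty,+\infty]$. This quantity has the sign of $(p-p_*)+(q-p_*)/(L-1)$. On $[0,L/2]^2$ it is non-decreasing in $q$.
\end{lemma}

\begin{proof}
Let $2p\neq\mu$. Where $Q>0$ we have $\partial_r\ln|X|=\gamma'/\sqrt Q=-\partial_p\sqrt Q$. Where $Q<0$, the modulus $|X|=\sqrt{2p-\mu}$ does not depend on $r$. Since $\eta'=\ln Y$ and $X/r\to1$ at infinity, \eqref{eq:c} and Fubini's theorem give the formula in integrated form. Its right side is continuous with values in $(-\infty,+\infty]$, so the formula holds everywhere.

The number $X(p,q)$ is a root of $\Pi(t)=t^2-2\gamma(L)t+2p-\mu$, and it is the larger one if the roots are real. By \eqref{eq:Y},
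\[
\Pi(Y)=\frac{2(L-1)}L\,Y\Big(p-p_*+\frac{q-p_*}{L-1}\Big).
\]
Since $Y>\max(1,2p)$, the product $2p-\mu$ of the roots of $\Pi$ is less than $Y^2$. It follows that $Y-|X|$ has the sign of $\Pi(Y)$.

Finally, on $[0,L/2]^2$ the number $\gamma(L)$ is positive and decreasing in $q$, and $|X|$ is a non-decreasing function of $\gamma(L)>0$.
\end{proof}

\begin{lemma}\label{lem:chains}
Let $L>2$.
\begin{enumerate}
\item The infimum defining $S_k$ is attained, and all optimal chains take their values in $[0,L/2]$.
\item We have $\min c=c(p_*,p_*)=d_0(L-2)$. In particular, $S_k\to\infty$ as $k\to\infty$.
\item If $\mu\geq1/7$ or $L\geq2\sqrt2$, then all links $(p_j,p_{j+1})$ of an optimal chain belong to $\mathcal G$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Proof of 1.} Minimize the cost under the constraints $|p_j-p_*|\leq R$, for any large $R$. For $0<j<2k+1$, a minimizer satisfies
\[
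|p_j-p_*|\leq(L-1)^{-1}\max_\pm|p_{j\pm1}-p_*| .
\]
Otherwise, by Lemma~\ref{lem:dc}, moving $p_j$ towards $p_*$ would lower the cost of both adjacent links. Since $L-1>1$, these inequalities give $|p_j-p_*|\leq p_*/(L-1)=1/2$, whatever $R$ is.

{\bf Proof of 2.} The same argument shows that $c$ is minimal at $(p_*,p_*)$. This point lies in $\mathcal G$. The value of the minimum then follows from \eqref{eq:rough} and Proposition~\ref{prop:Gamma}.

{\bf Proof of 3.} For $p,q\in[0,L/2]$, the function $Q(\cdot\,;p,q)$ is increasing on $[L,\infty)$. So a link outside $\mathcal G$ satisfies $Q(L;p_j,p_{j+1})\leq0$. Reversing the chain if necessary, assume $p:=p_j\geq p_{j+1}$. Then $2p\geq L^2/4+\mu$. Hence $j>0$, and $\varrho:=\sqrt{2p-\mu}=|X(p,p_{j+1})|$ belongs to $[L/2,L]$.

The cost is stationary with respect to $p_j$, so Lemma~\ref{lem:dc} gives
\[
\varrho^2<Y(p)^2=\varrho\,|X(p,p_{j-1})|\leq\varrho\,X(p,0).
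\]
Divide by $\varrho^2$ and apply the function $t+1/t$, which is increasing on $[1,\infty)$. Using the quadratic equations for $Y$ and $X$, we get
\[
\varrho^2+2\mu+\frac{(1+\mu)^2}{\varrho^2}\leq\frac L\varrho+\frac\varrho L+\frac\mu{L\varrho}<\frac52+\frac\mu2 .
\]
The left side is at least $2+4\mu$, which forces $\mu<1/7$. It is at least $\frac52+2\mu$ when $\varrho\geq\sqrt2$, which forces $L<2\sqrt2$.
\end{proof}

\subsection{Nearly touching wells}

\begin{lemma}\label{lem:touch}
As $L\to2$, the rate $S_*$ tends to $2d(1)$, while $S$ tends to a larger limit. For $L$ close to $2$, all links of the chains realizing $S_*$ belong to $\mathcal G$.
\end{lemma}

\begin{proof}
First take $L=2$. The line $p+q=1$ is contained in $\mathcal G$, so $c$ is smooth near it. By Lemma~\ref{lem:dc}, $c$ is constant on this line and strictly larger elsewhere. By Lemma~\ref{lem:chains} and continuity, the constant is $0$. In particular $c\leq C(p+q-1)^2$ on $[0,1]^2$.

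For odd $N$, consider the chain with $p_j=j/N$ for even $j$ and $p_j=1-j/N$ for odd $j$. Since $p_j+p_{j+1}-1=\pm1/N$, its cost is at most $C/N$. By continuity in $L$, we deduce $S_*-2d(1)\to0$. On the other hand, $c(0,0)>0$ at $L=2$.

Each link of a chain realizing $S_*$ lies in $[0,L/2]^2$ and costs at most $S_*-2d(1)$. By compactness, $p_j+p_{j+1}\to1$ uniformly as $L\to2$. The link is in $\mathcal G$ as soon as $p_j+p_{j+1}<1+\mu$.
\end{proof}

\subsection{The critical distance}

\begin{proposition}\label{prop:Lc}
The sequence $(S_k)$ is convex. The function $L\mapsto S_1-S_0$ is continuous and strictly increasing, and it vanishes at a point $L_c\in(2,2\sqrt2)$. Consequently, $S_*<S$ if and only if $L<L_c$.
\end{proposition}

\begin{proof}
{\bf Step 1.} We use the classical exchange argument for costs with the Monge property, see for instance \cite{AST}. Let $N=2k+1\geq3$, and let $p$ and $p'$ be optimal chains with $N-2$ and $N+2$ links. The numbers $\Delta_j=p'_{j+2}-p_j$ are non-negative for $j=0$ and $j=N-2$. As $N-2$ is odd, $\Delta_j\Delta_{j+1}\geq0$ for some $j$. The monotonicity in Lemma~\ref{lem:dc} then gives
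\[
c(p_j,p'_{j+3})+c(p'_{j+2},p_{j+1})\leq c(p_j,p_{j+1})+c(p'_{j+2},p'_{j+3}).
\]
Exchanging the tails of the two chains at these links produces two chains with $N$ links. Hence $2S_k\leq S_{k-1}+S_{k+1}$.

{\bf Step 2.} Let $2<L<L'\leq L^2/2$. Take an optimal chain with three links at distance $L'$, and use it as a trial chain at distance $L$. By \eqref{eq:c}, $\partial_Lc=\sqrt{Q_+}\geq0$. For the two end links, $p\in[0,L'/2]$ and $r\in[L,L']$ give
\[
2\sqrt{Q(r;p,0)}=2\sqrt{(r/2-p/r)^2+\mu}\geq\sqrt{r^2/4+4\mu}>\sqrt{Q(r;0,0)} .
\]
So $S_1-S_0$ is strictly increasing. It is continuous by Lemma~\ref{lem:chains}, and it is negative near $L=2$ by Step~1 and Lemma~\ref{lem:touch}.

{\bf Step 3.} If $|\zeta|=r$, $|\omega|=r'$ and $r+r'\leq L$, then
\begin{equation}\label{eq:torus}
\Re(L\zeta+L\omega-\zeta\omega)\leq Lr+Lr'-rr' .
\end{equation}
Indeed, with $s=|\sin(\frac12\arg\zeta)|$ and $s'=|\sin(\frac12\arg\omega)|$, the difference is at least $2L(rs^2+r's'^2)-2rr'(s+s')^2$, which is non-negative by the Cauchy--Schwarz inequality.

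Let $L=2\sqrt2$. Apply Cauchy's inequality to \eqref{eq:gen} on $|\zeta|=|\omega|=\sqrt2$. Apply it also to \eqref{eq:gen0} on $|\zeta|=1/\sqrt2$, where $\Re[(L-\zeta)(L-\zeta^{-1})]\geq3$. We get
\[
|\Gamma_{mn}|\leq Ch^{-1}2^{-(m+n)/2}e^{\lambda},\qquad|\Gamma_{m0}|\leq N_0\,2^{m/2}e^{-5\lambda/2}U_0(3).
\]
Since $\Gamma_{00}=N_0^2e^{-4\lambda}U_0(8)$, this gives
\[
|\Gamma_{0m}\Gamma_{mn}\Gamma_{n0}|\leq Ch^{-1}\,\Gamma_{00}\,U_0(3)^2/U_0(8).
\]
The links of an optimal chain are in $\mathcal G$ by Lemma~\ref{lem:chains}. So Proposition~\ref{prop:Gamma} and \eqref{eq:g} yield
\[
S_1-S_0\geq2\hat d(\sqrt3)-\hat d(\sqrt8)\geq\hat d(\sqrt{12})-\hat d(\sqrt8)>0 .\qedhere
\]
\end{proof}

\section{Asymptotics of the eigenvalue splitting}\label{sec:asy}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Lemma~\ref{lem:W0} and Proposition~\ref{prop:Gamma} give $h\ln\kappa^2\to-S+c(0,0)=-2d(1)$. By \eqref{eq:rough},
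\[
|W_k|\leq\kappa^2\big(Ch^{-1}g(L-2)\big)^{2k+1}.
\]
So $\sum_{k>K}|W_k|=\mathcal O(e^{-(S+1)/h})$ for some fixed $K$. For $k\leq K$, the second bound in \eqref{eq:rough} allows us to restrict \eqref{eq:Wk} to $|hm_j|\leq R$, with the same error, if $R$ is large. The number of remaining terms is polynomial in $1/h$. Proposition~\ref{prop:Gamma} now gives
\begin{equation}\label{eq:upper}
|W_k|\leq e^{-(S_k+o(1))/h}.
\end{equation}
Together with Proposition~\ref{prop:series}, this proves the upper bound. If $L>L_c$, then $S_k\geq S_1>S$ for all $k\geq1$ by Proposition~\ref{prop:Lc}. Hence $e_2-e_1\sim2W_0$, and Lemma~\ref{lem:W0} gives \eqref{eq:Morin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $k$ be such that $S_k=S_*$. Under either hypothesis, Lemma~\ref{lem:chains} or Lemma~\ref{lem:touch} shows that the optimal chains form a compact set and have all their links in $\mathcal G$. Choose a compact neighborhood of this set with the same property.

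By Proposition~\ref{prop:Gamma} and Lemma~\ref{lem:W0}, the terms of \eqref{eq:Wk} with $(hm_j)$ in this neighborhood are positive, and their sum is $e^{-(S_*+o(1))/h}$. The sum of the other terms is exponentially smaller. By \eqref{eq:upper} and the tail estimate above, so is the sum of all $W_k$ with $S_k>S_*$. Proposition~\ref{prop:series} gives \eqref{eq:true}. The statements about \eqref{eq:HK} follow from Proposition~\ref{prop:Lc}.
\end{proof}

\section{Shallow wells}\label{sec:shallow}

Let $v_0=\mu\mathsf v$ be as in Theorem~\ref{thm:3}, and let $\frac52\leq L\leq3$. The dominant terms of $W_1$ may now have both signs, so we turn their sum into a contour integral.

\subsection{Conventions}

In this section, $o(1)$ refers to the iterated limit in which first $h\to0$ and then $\mu\to0$. A family $f=f_{\mu,h}$ of holomorphic functions is \emph{tame} if $|f|\leq e^{o(1)\lambda}$ on each compact subset of its domain. On a given compact set, it need only be defined for $\mu$ and then $h$ small enough. The family is a \emph{unit} if $f=e^{\lambda\varepsilon}$, where $\varepsilon$ is holomorphic, real at real points, and locally uniformly $o(1)$.

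Harnack's inequality gives the following criterion on a convex neighborhood of a real segment: a tame family is a unit if it has no zeros and satisfies $f\geq e^{-o(1)\lambda}$ at the real points.

We use the saddle point method in its stable form. Let $\Phi$ be holomorphic. Suppose that, on an arc, $\Re\Phi$ is maximal only at a non-degenerate critical point $z_0$, where the arc passes from one valley to the other. If $\varepsilon$ is holomorphic and small, then $\Phi_\varepsilon=\Phi+\varepsilon$ has a critical point $z_\varepsilon$ near $z_0$, and uniformly in $\varepsilon$,
\begin{equation}\label{eq:saddle}
\int e^{\lambda\Phi_\varepsilon}dz=\Big(\frac{-2\pi}{\lambda\Phi_\varepsilon''(z_\varepsilon)}\Big)^{1/2}e^{\lambda\Phi_\varepsilon(z_\varepsilon)}\big(1+\mathcal O(\lambda^{-1})\big).
\end{equation}
Away from $z_0$, an upper bound on the integrand is all that is needed.

\begin{lemma}\label{lem:U}
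$U_0$ is tame on $\C\setminus(-\infty,0]$ and is a unit on $\{\Re X>0\}$.
\end{lemma}

\begin{proof}
In view of Section~\ref{sec:red}, we only have to exclude zeros. Suppose $U_0(X)=0$ with $\Re X>0$. Then $G(s)=g(s\sqrt X)$ vanishes at $s=1$, decays at infinity, and solves $h^2\Delta G=(X^2s^2/4-EX)G$. Integrating against $\bar G\,s\,ds$ over $(1,\infty)$ gives a quadratic equation for $X$ with positive coefficients. This contradicts $\Re X>0$.
\end{proof}

\subsection{Complex angular momenta}

Define $s_m$ by
\[
\tau_m\Gamma_{m0}=N_0e^{-\lambda(L^2+1)/2}L^ms_m,
\]
and let $\Sigma=\{P\in\C:|\Im P|<\Re P-1\}$. We shall use twice that
\begin{equation}\label{eq:sector}
\Re\frac{(P-1)^2}{1+(P-1)x}>0\qquad\text{for }P\in\overline\Sigma\setminus\{1\}\text{ and }x>0 .
\end{equation}

\begin{lemma}\label{lem:beta}
There is a tame family $\beta$ on $\Sigma\cap\{\Re P<L^2\}$ such that $s_m=\beta(m/\lambda)\lambda^m/m!$. It is a unit on a fixed neighborhood of $[\frac32,2]$.
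\end{lemma}

\begin{proof}
Write $m=\lambda P$. The free radial equation has the decaying solution $K_m(r)=r^me^{-\lambda r^2/2}U_m(r^2)$, and Lemma~\ref{lem:ode} gives $\Gamma_{m0}=N_0N_mK_m(L)$. We therefore set
\[
\beta(P)=\tau_m\,M(\alpha,m+1,\lambda)\,U_m(L^2)
\]
and study the three factors for $P$ in a compact subset of the stated domain.

{\bf Step 1. Regular solutions.} Consider the radial solutions equivalent to $r^m$ at $0$, without and with the potential $v_0$. They are holomorphic in $m$. Let $y$ and $\tilde y$ be their logarithmic derivatives multiplied by $2hr$. As in \eqref{eq:ric}, the function $z=\tilde y-(P-r^2)$ satisfies
\[
2hrz'=4r^2(h+v_0-E)-2(P-r^2)z-z^2,\qquad z(0)=0 .
\]
On $[0,1]$ we have $\Re(P-r^2)\geq\delta$, and the source term is $\mathcal O(\mu)$. So $|z|$ is decreasing whenever $|z|=C\mu$, provided $C$ is large and $\mu$ is small. Hence $\tilde y=P-r^2+\mathcal O(\mu)$ on $[0,1]$, and likewise for $y$.

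In particular, neither solution vanishes on $(0,1]$. We denote them by $\iota_m$ and $\tilde\iota_m$ after normalizing them to be $1$ at $r=1$. They are bounded by $e^{-\delta(1-r)/h}$.

{\bf Step 2. The factors $M$ and $U_m$.} The series and the integral give
\[
|M(\alpha,m+1,\lambda)|\leq(1-1/\Re P)^{-\alpha},\qquad|U_m(L^2)|\leq Ch^{-1}.
\]
So both factors are tame. For real $P$ they are at least $1$ and $U_0(L^2)$ respectively. The first has no zeros by Step~1. For $P$ near $[\frac32,2]$, the radial potential $(P-r^2)^2/(4r^2)-E$ has positive real part on $[L,\infty)$. Integrating the equation of $K_m$ against $\overline{K_m}$ then shows that $K_m(L)\neq0$. Both factors are thus units near $[\frac32,2]$.

{\bf Step 3. Continuation of $\tau_m$.} For an integer $m\geq1$, the function $f_m-R^\perp\vv f_m$ is a multiple of $\tilde\iota_me^{im\theta}$ in $\mathbb D$. Outside $\mathbb D$, the function $R^\perp\vv f_m$ is a multiple of $K_me^{im\theta}$. Matching at $r=1$ gives
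\begin{equation}\label{eq:tau}
\tau_m=2\pi\,\frac{y(1)-y_{\rm e}}{\tilde y(1)-y_{\rm e}}\int_0^1|v_0|\,\iota_m\tilde\iota_m\,r\,dr,\qquad y_{\rm e}=2h\frac{K_m'(1)}{K_m(1)}=P-1-2\langle t\rangle .
\end{equation}
Here $\langle t\rangle$ is the mean of $t$ with respect to the integrand defining $U_m(1)$.

For $P\in\Sigma$, rotate the path in that integral to $t=(P-1)x$, $x>0$. By \eqref{eq:sector}, the real part of the phase $P\ln(1+t)-t$ increases up to the saddle $x=1$ and then decreases. The remaining factor $t^{\alpha-1}(1+t)^{-\alpha}$ is bounded by $1$, and it equals $e^{o(1)\lambda}$ near the saddle. So \eqref{eq:saddle} gives $K_m(1)\neq0$ and $\langle t\rangle=P-1+o(1)$. The quotient in \eqref{eq:tau} is therefore $1+o(1)$, and \eqref{eq:tau} extends $\tau_m$ to a tame family on $\Sigma$.

{\bf Step 4. The factor $\tau_m$ is a unit.} Let $P$ be near $[\frac32,2]$, and put $r=1-\sqrt h\,x$ in \eqref{eq:tau}. For $R$ large, the region $x\notin[1/R,R]$ contributes $\mathcal O(\mu e^{-\delta R/\sqrt h})$.

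Near $[1/R,R]$, the function $v_0=-\mu e^{-1/(\sqrt h\,x)}$ is holomorphic in $x$ and bounded by $\mu$. The argument of Step~1 also applies along segments of small slope starting from $x=2R$. Hence $y$ and $\tilde y$ equal $P-1+o(1)$ on a fixed complex neighborhood of $[1/R,R]$. There the integrand is
\[
\mu\exp\big(-h^{-1/2}(x^{-1}+(P-1)x+o(1))\big),
\]
with a holomorphic remainder. Apply \eqref{eq:saddle} with the large parameter $h^{-1/2}$. The integral equals $\mu\exp\big(-h^{-1/2}(2\sqrt{P-1}+o(1))\big)$. It has no zeros and is positive for real $P$, so $\tau_m$ is a unit.
\end{proof}

\subsection{The reflected wave}

Cauchy's inequality in \eqref{eq:gen0}, on the circle $|\zeta|=R/L$, gives
\begin{equation}\label{eq:sm}
|s_m|\leq Ch^{-2}e^{\lambda R}R^{-m}\qquad(m\in\Z,\ 1<R<L^2).
\end{equation}
So $\Xi(w)=\sum_{m\in\Z}s_mw^m$ is holomorphic for $1<|w|<L^2$. For $R>1$, define $b(R)>1$ by $b^2+(b-1)^2=R^2$. This is the real part of the two points of $\partial\Sigma$ of modulus $R$. Put $B(w)=\max(\Re w,b(|w|))$.

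\begin{lemma}\label{lem:Xi}
For $\frac54\leq|w|\leq3$ we have $|\Xi(w)|\leq e^{\lambda(B(w)+o(1))}$. On a fixed neighborhood of $[\frac32,2]$, the family $e^{-\lambda w}\Xi(w)$ is a unit.
\end{lemma}

\begin{proof}
By symmetry, assume $0\leq\arg w\leq\pi$. By Stirling's formula and Lemma~\ref{lem:beta},
\[
A(m):=\beta(P)\frac{(\lambda w)^m}{m!}=e^{\lambda\phi_w(P)}\tilde\beta(P),\qquad\phi_w(P)=P\ln\frac{ew}P,\qquad m=\lambda P,
\]
where $\tilde\beta$ is tame, and is a unit near $[\frac32,2]$.

For $w'\in\overline\Sigma$ with $|w'|=|w|$ and $\Im w'\geq0$, let $\Lambda(w')$ be the following path. It follows the ray from $1$ through $w'$ until $\Re P=6$, and then descends vertically to $6$. We claim that
\begin{equation}\label{eq:path}
\Re\phi_{w'}\leq\Re w'\quad\text{on }\Lambda(w').
\end{equation}
On the ray $P=1+(w'-1)x$ we have
\[
\frac{d\phi_{w'}}{dx}=\int_x^1\frac{(w'-1)^2}{1+(w'-1)s}\,ds .
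\]
By \eqref{eq:sector}, the real part of $\phi_{w'}$ is maximal at $P=w'$, where it equals $\Re w'$. On the vertical segment it is convex. At the endpoint, $6\ln(e|w|/6)<(1+|w|)/2\leq b(|w|)\leq\Re w'$, because $|w|\leq3$. This proves \eqref{eq:path}. Note also that increasing $\arg w$ decreases $\Re\phi_w$ in the upper half-plane.

Let $w''$ be the point of $\partial\Sigma$ with $|w''|=|w|$ and $\Im w''>0$. Shift all the paths to the right by an arbitrarily small fixed amount, so that they lie in $\Sigma$. Adjust their endpoints $P_\pm$ by $\mathcal O(h)$, so that $\lambda P_\pm\in\frac12+\Z$. This changes \eqref{eq:path} by an arbitrarily small quantity. The residue theorem gives
\[
\sum_{\lambda P_-<m<\lambda P_+}A(m)=\int_{\lambda P_-}^{\lambda P_+}A\,dm+\int_{\lambda\Lambda(w'')}\frac{A\,dm}{e^{-2\pi im}-1}+\int_{\lambda\overline{\Lambda(w'')}}\frac{A\,dm}{e^{2\pi im}-1}.
\]
Up to bounded factors, the denominators have the effect of replacing $\arg w$ by $\arg w+2\pi$ and $\arg w-2\pi$. By \eqref{eq:path}, the last two integrals are therefore at most $e^{\lambda b(|w|)}$, up to an arbitrarily small loss in the exponent. The same bound holds for the two tails of the series $\Xi$, by \eqref{eq:sm} with $R=P_\pm$ and by \eqref{eq:path} at the endpoints.

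In the first integral we use the path $\Lambda(w)$ if $w\in\overline\Sigma$, and $\Lambda(w'')$ otherwise. This proves the upper bound. Near $[\frac32,2]$ we have $b(|w|)<\Re w$. There the first integral dominates, and \eqref{eq:saddle} at $P=w$ gives the second assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:3}}

Let first $L_0\leq L<2\sqrt2$. Define $u\in(\sqrt2,\sqrt3]$ by $L=u^3/(u^2-1)$, or equivalently by $L-u=L/u^2$. Put $w_0=L/u\in[\frac32,2)$ and
\[
\sigma(L)=u^2+4w_0-L^2-2=\frac{u^2-2}{(u^2-1)^2}>0 .
\]

{\bf Step 1. Five or more passages.} Let $\tau=\operatorname{diag}(\tau_m)$, let $Z=\operatorname{diag}((5/4)^m)$, and let $\mathbf b=(\Gamma_{m0})_m$. For $k\geq2$,
\[
W_k=\kappa^2\big\langle\Gamma\tau\mathbf b,\ \tau(\Gamma\tau)^{2k-3}\,\Gamma\tau\mathbf b\big\rangle,\qquad\|\Gamma\tau\mathbf b\|\leq\|\Gamma Z\|\,\|\tau\|\,\|Z^{-1}\mathbf b\| .
\]
Parseval's identity in \eqref{eq:gen} and \eqref{eq:gen0}, together with \eqref{eq:torus}, gives
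\[
\|\Gamma Z\|\leq Ch^{-1}e^{\lambda(9L/4-9/4-L^2/2)},\qquad\|Z^{-1}\mathbf b\|\leq Ch^{-1}N_0e^{\lambda(4L/5-(L^2+1)/2)} .
\]
Also $\|\Gamma\|\leq Ch^{-1}e^{-\lambda(L-2)^2/2}$ and $W_0=\kappa^2N_0^2e^{-\lambda(L^2/2+o(1))}$. Hence, for all $L\in[\frac52,3]$,
\begin{equation}\label{eq:five}
\sum_{k\geq2}|W_k|\leq W_0\,e^{\lambda(\sigma_2(L)+o(1))},\qquad\sigma_2(L)=-2L^2+\tfrac{81}{10}L-\tfrac{15}2 .
\end{equation}
For $L\geq2.62$ we have $\sigma_2<0$. For $L_0\leq L\leq2.62$ we have $\sigma_2<\frac1{20}$, while $u^2>\frac52$ and so $\sigma>\frac29$. Thus $\sigma_2<\sigma$ on $[L_0,2\sqrt2)$.

{\bf Step 2. A contour for $W_1$.} By \eqref{eq:gen} and \eqref{eq:Wk},
\[
\frac{W_1}{W_0}=\oint\!\!\oint\Xi\Big(\frac L\zeta\Big)\Xi\Big(\frac L\omega\Big)e^{\lambda(L\zeta+L\omega-\zeta\omega-L^2-2)}\,\frac{U_0\big((L-\zeta-\frac1\omega)(L-\omega-\frac1\zeta)\big)}{U_0(L^2)}\,\frac{d\zeta}{2\pi i\zeta}\frac{d\omega}{2\pi i\omega}.
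\]
Since $u+\sqrt2/u<L$, the integrand is holomorphic for $u/\sqrt2\leq|\zeta|,|\omega|\leq u$, and Lemmas~\ref{lem:U} and~\ref{lem:Xi} apply there. We take for both contours the square
\[
\mathcal C=\{\zeta:|\Re\zeta|+|\Im\zeta|=u\}.
\]
On $\mathcal C\times\mathcal C$ we have $\Re[(u-\zeta)(u-\omega)]\geq0$, and
\[
L\zeta+L\omega-\zeta\omega=u^2+w_0\frac{\zeta+\omega}u-(u-\zeta)(u-\omega).
\]
So the integrand is bounded by $\exp\lambda\big(\sigma+\Theta(\zeta/u)+\Theta(\omega/u)+o(1)\big)$, where
\[
\Theta(z)=B(w_0/z)+w_0\Re z-2w_0 .
\]

We have $\Theta(1)=0$, and we claim that $\Theta<0$ at all other points of $u^{-1}\mathcal C$. If $\Re z\leq0$, this follows from $B(w_0/z)\leq w_0/|z|\leq\sqrt2\,w_0$. Otherwise $z=1-s\pm is$ with $0<s<1$, and we need $B(w_0/z)<x:=w_0(1+s)$. This follows from
\[
\Re\frac1z=\frac{1-s}{1-2s+2s^2}<1+s,\qquad\frac{w_0^2}{|z|^2}\leq w_0^2(1+2s+2s^2)<x^2+(x-1)^2 .
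\]

{\bf Step 3. Reduction to one variable.} By Step~2, we may restrict $\zeta$ to a small disc $\mathcal N$ centered at $u$, with an error $\mathcal O(e^{\lambda(\sigma-\delta)})$. For such $\zeta$, move the $\omega$-contour to the circle $|\omega|=u$. On this circle, too, $\Theta(\omega/u)<0$ for $\omega\neq u$. So only a neighborhood of $\omega=u$ matters if $\mathcal N$ is small.

Near $(u,u)$ the integrand is a unit times
\[
\exp\lambda\big(L\zeta+L/\zeta+(L-\zeta)\omega+L/\omega-L^2-2\big).
\]
Applying \eqref{eq:saddle} at $\omega=\sqrt{L/(L-\zeta)}$, we obtain
\begin{equation}\label{eq:oneD}
\frac{W_1}{W_0}=\frac1{2\pi i}\int_{\mathcal C\cap\mathcal N}e^{\lambda(\Psi(\zeta)+\varepsilon(\zeta))}d\zeta+\mathcal O(e^{\lambda(\sigma-\delta)}),
\end{equation}
where $e^{\lambda\varepsilon}$ is a unit which depends continuously on $h$, and
\[
\Psi(\zeta)=L(\zeta+1/\zeta)+2\sqrt{L(L-\zeta)}-L^2-2 .
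\]
A computation gives
\[
\Psi(u)=\sigma,\qquad\Psi'(u)=0,\qquad\Psi''(u)=\frac2{u^2-1}-\frac{u^2-1}2,\qquad\Psi'''(u)<0 .
\]

{\bf Step 4. The real saddle.} If $L>L_0$, then $\Psi''(u)>0$. By Taylor's formula to third order, $\Re\Psi<\sigma$ on the parts of $\overline{\mathcal N}$ where $\frac\pi2\leq|\arg(\zeta-u)|\leq\frac{3\pi}4$. So the arc in \eqref{eq:oneD} can be deformed to cross $u$ vertically, and \eqref{eq:saddle} gives $W_1/W_0=e^{\lambda(\sigma+o(1))}$. This dominates both $1$ and the relative bound in \eqref{eq:five}. Proposition~\ref{prop:series} and Lemma~\ref{lem:W0} now prove the first assertion of Theorem~\ref{thm:3}.

{\bf Step 5. The complex saddles.} At $L=L_0$ we have $u=\sqrt3$, $\sigma=\frac14$ and $\Psi''(u)=0$. The contributions discarded in Steps~2 and~3 were controlled by strict inequalities on compact sets. So \eqref{eq:oneD} remains valid for $L$ near $L_0$, with the same $\mathcal C$ and $\mathcal N$, and with an error $\mathcal O(e^{\lambda(1/4-\delta)})$, where $\delta$ does not depend on $L$. Near $\zeta=\sqrt3$ on the real axis,
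\[
\partial_L\Psi'=1-\frac1{\zeta^2}+\frac{\zeta}{2\sqrt L\,(L-\zeta)^{3/2}}>0 .
\]
Since $\Psi'''<0$, the double critical point splits into a non-real conjugate pair for $L<L_0$. By the normal form of Chester, Friedman and Ursell \cite{CFU}, there is a holomorphic coordinate $\xi$ on $\mathcal N$, real and increasing on the real axis, in which
\[
\Psi=\Psi_0(L)-\xi^3/3-\nu^2\xi,\qquad\nu=\nu(L)>0 .
\]
Here $\nu\to0$ and $\Psi_0\to\frac14$ as $L\uparrow L_0$. Choose $L_1<L_0$ so close to $L_0$ that, on $(L_1,L_0)$, the number $\nu$ is small and $\Psi_0>\max(\frac14-\delta,\sigma_2,0)$. Fix $L$ in this interval.

The ends of the arc in \eqref{eq:oneD} lie in the valleys of $-\xi^3$ around $\arg\xi=\pm2\pi/3$. We deform the arc through a point of the third valley, on the positive real axis. The integral term in \eqref{eq:oneD} becomes $2\Re I(h)$, where $I(h)$ is the contribution of the upper half. As for the Airy function, this half can be taken along the steepest descent path through the non-degenerate saddle $\xi=i\nu$. At this point $\Psi=\Psi_0-\frac23i\nu^3$. By \eqref{eq:saddle},
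\[
I(h)=e^{\lambda(\Psi_0+o(1))}e^{-i\vartheta(h)},\qquad\vartheta(h)=\lambda\big(\tfrac23\nu^3+o(1)\big),
\]
where the remainders are real and $\vartheta$ is continuous in $h$.

Now fix $\mu$ small enough. As $h\to0$ we have $\vartheta(h)\to+\infty$, and by \eqref{eq:five} and \eqref{eq:oneD},
\[
\frac{1}{2W_0|I(h)|}\sum_{k\geq0}W_k-\cos\vartheta(h)\longrightarrow0 .
\]
By Proposition~\ref{prop:series}, the continuous function $E_--E_+$ takes both signs on every interval $(0,h_0)$. It therefore vanishes along a sequence $h_j\to0$. \qed

\end{document}
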